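\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sL}{\mathsf L}
\newcommand{\ep}{\epsilon}
\newcommand{\Ct}{C_{LS}^{(\theta)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
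\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\title{Umbrella sampling with collective variables:\\ Near-optimal relative error bounds for arbitrary observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples umbrella sampling needs to estimate an expectation to relative error $\ep$, when a $d$-dimensional collective variable carries the slow directions of the target. Lee, Santana-Gijzen and Weare recently gave bounds for log-Lipschitz observables and for indicators of convex sets. Under their assumptions on the target, we give an adaptive scheme with Gaussian windows that handles every non-negative function of the collective variable. If the free energy is $\ell$-smooth on a convex set of diameter $R$ and $K=\ell R^2\ge1$, the scheme uses $(9K)^{d/2}+K/\ep^2$ samples, up to a factor polynomial in $d$ and in logarithms. More precisely, its cost is an explicit function of the packing numbers of the set. For every convex set we prove a lower bound of the same form, which matches up to logarithms in each fixed dimension. We also show that windows chosen in advance need about $K^{d/2}/\ep^2$ samples, so adaptivity is necessary when $d\ge3$.
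\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\propto e^{-V}$ be a probability distribution on $\R^D$ and let $g\ge0$. Averaging $g$ along a Markov chain is a poor way to compute $\pi[g]=\int g\,d\pi$ if $\pi$ is metastable, or if $g$ lives on a rare event. In many applications one knows a collective variable (CV) $\theta:\R^D\to\R^d$ that resolves both difficulties: the chain mixes quickly on each level set of $\theta$, and $g$ is a function of $\theta$.

Lee, Santana-Gijzen and Weare \cite{LSW26} showed that $\pi[g]$ can then be estimated to relative error $\ep$ with a number of samples that depends neither on $D$ nor on the size of $\pi[g]$. Their theorem covers log-Lipschitz observables and indicators of well-conditioned convex sets. Its bound contains a factor $e^{\widetilde O(d^3)}$, and it raises each regularity parameter to a power proportional to $d$. For indicators it does the same to $1/\ep$. We show that only the curvature of the free energy, measured against the size of the CV domain, has to be raised to such a power, and that the observable needs no regularity. We also prove lower bounds showing that the resulting cost is nearly optimal.

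\paragraph{Umbrella sampling.}
The method of Torrie and Valleau \cite{TV77} samples from copies of $\pi$ that are localized in the CV space by window functions, and then reweights the samples. The weights can be computed by MBAR \cite{SC08} or by the eigenvector method, EMUS \cite{TVWD16}, whose asymptotic variance is studied in \cite{DTVW20}. The theorem of \cite{LSW26} concerns EMUS on a fixed lattice of Gaussian windows. Micaletto \cite{Mic26} gives finite-sample upper and lower bounds for the normalizing constants of a prescribed family of distributions, in terms of their overlaps. Here the windows are part of the design. Adapting them to earlier samples is an old practical idea \cite{Mez87}, and our results quantify what it gains.

\paragraph{Complexity without log-concavity.}
Given evaluations of a smooth potential on a cube, the optimal rates for estimating its normalizing constant are studied by Holzm\"uller and Bach \cite{HB25}; see \cite{CS24} for noisy evaluations. He and Zhang \cite{HZ25} determine the query complexity of sampling a smooth potential, up to a constant in the exponent. We use two ideas that are standard in this literature: importance sampling from a surrogate potential, and hiding bumps in a flat landscape. A reduction to counting perturbed cells appears in \cite{GLL20}. Our model differs in two ways. The free energy cannot be evaluated, and a sample from a window depends on the whole landscape.

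\paragraph{Relative error guarantees.}
Our basic estimator is the telescoping product used for volumes and partition functions \cite{DF91,SVV09}, run along Gaussians of changing variance as in \cite{CV18}. Such products are suggested as an alternative to EMUS in \cite[Section 3.3]{LSW26}. Lower bounds for adaptive annealing in one temperature parameter, by the chain rule for relative entropy, are given in \cite{GLYYZ26}.

\subsection{Problem Statement \& Assumptions}

Fix $0<\ep\le1$ and a compact convex set $\cA\subset\R^d$ with non-empty interior and diameter $R$. Put $K_U=\theta^{-1}(\cA)$. The observable is $g=\tilde g\circ\theta$, where $\tilde g\ge0$ is any given measurable function with $0<\pi[g]<\infty$. Throughout, $C$ and $c$ denote positive absolute constants, and $O(\cdot)$ hides only such constants.

We keep Assumptions 1.1--1.4 of \cite{LSW26} and drop their Assumption 1.5 on the observable.

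\begin{assm}[Truncation]\label{a:trunc}
We have $\pi(K_U)\ge e^{-\ep/4}$ and $\pi[g1_{K_U}]\ge e^{-\ep/4}\pi[g]$.
\end{assm}

\begin{assm}[Free energy]\label{a:free}
On $\cA$, the density of $\theta_\#\pi$ is proportional to $e^{-A}$, where $\|\nabla^2A\|_{\rm op}\le\ell$ and $|\nabla A|\le G$ for some $\ell,G>0$.
\end{assm}

Let $J=\nabla\theta$, let $J^+=(JJ^{\mathsf T})^{-1}J$, and let $P=I_D-J^{\mathsf T}J^+$ be the projection onto the tangent space of a fiber. The local mean force is $F=J^+\nabla V-\operatorname{div}J^+$, with the divergence taken row by row. Write $\pi_z=\pi(\,\cdot\mid\theta=z)$.

\begin{assm}[CV map and fibers]\label{a:fiber}
The map $\theta$ is smooth, and on $K_U$ we have $JJ^{\mathsf T}\succeq m_\theta I_d\succ0$ and $\|\nabla F\,P\|_{\rm op}\le\Lambda$. For each $z\in\cA$, the log-Sobolev inequality $\Ent_{\pi_z}(u^2)\le2\Ct\pi_z[|P\nabla u|^2]$ holds.
\end{assm}

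As in \cite{LSW26}, set $H_\theta=(m_\theta\Ct)^{-1}+\Lambda^2\Ct$. A \emph{window} is a positive function $\psi$ on $\cA$. It defines
\[
\pi_\psi\propto(\psi\circ\theta)1_{K_U}\pi,\qquad
\mu_\psi=\theta_\#\pi_\psi,\qquad
I(\psi)=\int_\cA\psi e^{-A}\,dz .
\]
A \emph{Gaussian window of stiffness $b$} is a positive multiple of $e^{-b|z-z_0|^2/2}$, with $z_0\in\R^d$.

We sample $\pi_\psi$ by reflected Langevin dynamics, the diffusion with Dirichlet form $\pi_\psi[|\nabla u|^2]$. All runs start from a single law $\mu_0$ with
\[
\mathsf B=\KL\big(\mu_0\,\|\,\pi(\cdot\mid K_U)\big)<\infty .
\]
This is weaker than the warm start $\chi^2\le B$ that \cite{LSW26} assumes in every window. Such a start in just one window $\psi$ gives $\mathsf B\le\log(1+B)+\osc_\cA\log\psi$.

Finally, fix a minimal stiffness $\beta\ge\max\{2\ell,R^{-2}\}$. Let $L_g$ be the Lipschitz constant of $\log\tilde g$ on $\cA$, with $L_g=\infty$ if $\tilde g$ is not log-Lipschitz, and put
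\[
L_*=\min\{L_g,\,8dG/\ep\},\qquad \sL=\log\big(1+d+\beta R^2+(G+L_*)R\big).
\]

\subsection{Algorithm}

For Gaussian windows $\psi,\psi'$, let $\psi_t=\psi^{1-t}(\psi')^t$. The $m$-step \emph{bridge} from $\psi$ to $\psi'$ is the random variable
\begin{equation}\label{e:bridge}
W=\prod_{k=0}^{m-1}\Big(\frac{\psi'(Z_k)}{\psi(Z_k)}\Big)^{1/m},\qquad Z_k\sim\mu_{\psi_{k/m}}\ \text{independent}.
\end{equation}
Its mean is $I(\psi')/I(\psi)$. A \emph{probe} from $\psi$ at a point $y$ is a chain of bridges that ends in a narrow window near $y$. Its mean is close to $e^{-A(y)}/I(\psi)$. Probes are defined in Section~\ref{s:ratio}, and the sample sizes below are fixed in Section~\ref{s:obs}.

\begin{algorithm}[ht]
\caption{Adaptive umbrella sampling, one run with radius $r$}\label{alg}
\begin{enumerate}
\item \textbf{Anchors.} Choose a maximal $r$-separated set $y_1,\dots,y_N$ in $\cA$. For each $j$, find a Gaussian window $\psi_j$ of stiffness $\beta$ whose samples stay near $y_j$.
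\item \textbf{Rough weights.} Using bridges along a tree, compute constant-factor estimates $\hat w_j$ of $w_j=I(\psi_j)/I(\psi_1)$.
\item \textbf{Surrogate.} Using probes at $d+1$ points near each $y_j$, build a piecewise affine approximation $\hat A$ of $A$.
\item \textbf{Correction.} Let $f_g$ be the log-Lipschitz version of $\tilde g$ defined after Lemma~\ref{l:smooth}. For each $f\in\{f_g,1\}$, put $\hat I=\int_\cA fe^{-\hat A}$ and do the following.
\begin{enumerate}
\item Draw $Y_1,\dots,Y_{m_1}$ independently from $fe^{-\hat A}/\hat I$. Let $y_{j_i}$ be the anchor point nearest to $Y_i$, run a probe $W_i$ for $f$ from $\psi_{j_i}$ at $Y_i$, and set $U_i=\hat Ie^{\hat A(Y_i)}\hat w_{j_i}W_i$.
\item Draw $m_2$ indices $i$ independently, with probabilities proportional to $U_i$. For each draw, run a fresh bridge from $\psi_1$ to $\psi_{j_i}$ and divide it by $\hat w_{j_i}$.
\item Let $\bar I(f)$ be the average of the $U_i$ times the average of these $m_2$ ratios.
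\end{enumerate}
\item Return $\bar I(f_g)/\bar I(1)$.
\end{enumerate}
\end{algorithm}

The final estimate $\bar\pi[g]$ is the median of $O(\log(2/\delta))$ independent runs.

\subsection{Main theorem}

Let $\cN(r)\le(1+2R/r)^d$ be the largest number of points of $\cA$ with pairwise distances at least $r$. Put $\omega(r)=\min\{\ell r^2,Gr\}$, and for $a>0$ define
\begin{equation}\label{e:C}
\cC_a=\frac{R^2}{\ep^2}+\inf_{r>0}\ r^2\Big(\cN(r)+\frac{e^{a\omega(r)}}{\ep^2}\Big).
\end{equation}

\begin{theorem}[Upper bound]\label{t:upper}
Suppose Assumptions \ref{a:trunc}--\ref{a:fiber} hold, and let $0<\delta<1$. With a suitable radius $r$, the estimate $\bar\pi[g]$ satisfies
\begin{equation}\label{e:goal}
\mathbb P\big(|\log\bar\pi[g]-\log\pi[g]|\le\ep\big)\ge1-\delta .
\end{equation}
The total number of samples, over all windows, is at most
\[
n=C\,d^9\,\sL^4\,\beta\,\cC_2\,\log(2/\delta).
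\]
All windows are Gaussian, with stiffness between $\beta$ and $\beta+Cd^5(G+L_*)^2$. Each sample is the endpoint of a reflected Langevin run from $\mu_0$ of duration
\[
T=C\,\Ct\Big(1+\frac{H_\theta}{\beta}\Big)\big(\sL+\log n+\log(1+\mathsf B)\big).
\]
\end{theorem}

To compare with \cite{LSW26}, increase $\ell$ if necessary so that $K=\ell R^2\ge1$. Taking $r=\ell^{-1/2}$ in \eqref{e:C} gives
\begin{equation}\label{e:simple}
n\le Cd^9\sL^4\,\frac\beta\ell\Big((9K)^{d/2}+\frac K{\ep^2}\Big)\log\frac2\delta .
\end{equation}
One may take $\beta=2\ell$. The choice $\beta=2\ell+H_\theta$ makes each run last $\Ct$ times a logarithm, as in \cite[Theorem 1.6]{LSW26}. For log-Lipschitz $g$, the total number of samples obtained in Section 8 of that paper is
\[
\frac{e^{\widetilde O(d^3)}}{\ep^2\delta}\Big(1+R^2\big(1+\ell+G^2+L_g^2+H_\theta\big)\Big)^{2d}.
\]
For convex indicators their total grows like $\ep^{-9d-2}$ and also depends on the shape of the set. In \eqref{e:simple} the exponent $2d$ becomes $d/2$ and applies to $K$ alone, and the exponential term is not multiplied by $\ep^{-2}$. The parameters $G$, $L_g$ and $1/\delta$ enter only through logarithms. If $g$ is log-Lipschitz, $\sL$ stays bounded as $\ep\to0$.

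For the lower bounds it is enough to consider the \emph{model targets}
\[
\theta(z,x')=z,\qquad V(z,x')=A(z)+\tfrac\beta2|x'|^2,
\]
where $A$ may equal $+\infty$ outside $\cA$. They satisfy Assumption~\ref{a:fiber} with $m_\theta=1$, $\Lambda=0$ and $\Ct=1/\beta$.

\begin{definition}
A \emph{scheme} is a randomized algorithm that knows $\cA,\ell,G,\tilde g$ and learns about $V$ in one of two ways.
\begin{itemize}
\item A \emph{$\beta$-scheme} successively chooses at most $n$ windows $\psi$, each with $-\log\psi$ $\beta$-strongly convex, and receives an exact sample from each $\pi_\psi$. Its cost is $\tau=n/\beta$. It is \emph{non-adaptive} if it chooses all windows before seeing any sample.
\item A \emph{steered scheme} observes the trajectory of reflected Langevin dynamics for $\pi$ on $K_U$. It may add any locally bounded drift and may restart finitely often, both depending on the past. Its cost $\tau$ is its budget of diffusion time.
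\end{itemize}
A scheme is \emph{accurate} if \eqref{e:goal} holds for every model target satisfying Assumptions \ref{a:trunc} and~\ref{a:free}.
\end{definition}

\begin{theorem}[Lower bound]\label{t:lower}
There is an absolute constant $\ep_0>0$ such that the following holds for every $\cA$, whenever $\ep\le\ep_0$, $\delta\le1/8$ and $GR\ge1$. There is a log-Lipschitz observable for which every accurate scheme has cost
\[
\tau\ge c\,\max\Big\{\frac{\cC_{1/100}}{d^2\log^2(2+\ell R^2)},\ \frac{R^2}{\ep^2}\log\frac1\delta\Big\}.
\]
\end{theorem}

Thus the optimal number of samples lies between $\beta\cC_{1/100}$ and $\beta\cC_2$, up to factors polynomial in $d$ and in logarithms. On model targets, the optimal diffusion time under arbitrary biasing forces lies between $\cC_{1/100}$ and $\cC_2$ in the same sense. Since $\omega(r/200)\le\omega(r)/200$ and $\cN(r/200)\le401^d\cN(r)$, we have $\cC_2\le401^d\cC_{1/100}$. So in each fixed dimension the bounds agree up to logarithms.

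The rate \eqref{e:simple} is already forced by a very simple indicator.

\begin{theorem}[Half-ball]\label{t:half}
Let $\cA$ be a ball, let $\tilde g$ be the indicator of a half of it, and let $G=\ell R$, $\ep\le\ep_0$ and $\delta\le1/8$. Suppose $K=\ell R^2\ge C(d+\log(1/\ep))$, and put
\[
M_0=\Big(\frac{cK}{d\log(K/d)}\Big)^{d/2}.
\]
\begin{enumerate}
\item[(a)] Every accurate $\beta$-scheme uses $\displaystyle n\ge c\,\frac\beta\ell\Big(\frac{M_0}{d\log K}+\frac K{\ep^2}\Big)$ samples. The first term is needed even if the scheme may also evaluate $V$ and its derivatives at $M_0/100$ points of its choice.
\item[(b)] Every accurate non-adaptive $\beta$-scheme uses $\displaystyle n\ge c\,\frac\beta\ell\cdot\frac{M_0}{\ep^2\,d\log K}$ samples.
\end{enumerate}
The proof uses only targets for which $\|\nabla^2A\|_{\rm op}\le\ell$ on all of $\R^d$.
\end{theorem}

The base of $M_0$ is sharp up to a constant. Indeed, for $K\ge3d$, taking $\ell r^2=\frac d8\log(K/d)$ in \eqref{e:C} gives
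\[
\ell\,\cC_2\le\frac1{\ep^2}\Big[K+d\log K\,\Big(\frac{72K}{d\log(K/d)}\Big)^{d/2}\Big].
\]

\paragraph{Theory vs.\ practice.}
\begin{enumerate}
\item \textbf{What is counted.} We count samples and continuous diffusion time, as \cite{LSW26} does. Computations in the CV space that do not involve $\pi$ are taken to be exact and are not counted. These include building nets, maximizing over subsets of $\cA$, and integrating or sampling known functions. Some such convention is needed to treat an arbitrary measurable $\tilde g$.
\item \textbf{The estimator.} Algorithm~\ref{alg} is not EMUS, and we prove no new upper bound for EMUS itself. The method of \cite{LSW26} is non-adaptive, so by Theorem~\ref{t:half}(b) no analysis of it can give \eqref{e:simple} for $d\ge3$.
\item \textbf{Remaining gaps.} We do not close the gap between the constants $2$ and $1/100$, which matters when $d$ grows. The factor $d^9\sL^4$ is not optimized, although logarithms cannot be removed altogether (Remark~\ref{r:log}). We do not claim that the dependence of $T$ on the fibers is optimal.
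\end{enumerate}

\section{Proof overview}

\paragraph{Window ratios.}
A window is \emph{centered} at $y$ if its linear tilt nearly cancels $\nabla A(y)$. In Section~\ref{s:ratio} we show that centered windows at distance $s$ can be compared with about $\beta s^2$ samples, however steep $A$ is. A centered window is found by the ellipsoid method, with one sample per cut. Nothing about $\cA$ is used except convexity, so corners and thin directions cause no loss.

\paragraph{The three terms of the cost.}
In Section~\ref{s:obs} we learn $A$ to accuracy $\omega(r)+2$, at a cost of about $r^2\cN(r)+R^2$. Importance sampling from this surrogate needs $e^{2\omega(r)}/\ep^2$ points, and each needs only a local probe, of cost about $r^2$. After resampling, only $1/\ep^2$ points need a bridge across $\cA$, of cost $R^2$. The observable enters only through the proposal and through a logarithm. Section~\ref{s:sampling} replaces exact samples by Langevin runs.

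\paragraph{Lower bounds.}
In Section~\ref{s:lower} we put wells of depth $\omega(r)/100$ at a random subset of an $r$-separated set. A strongly log-concave window gives appreciable mass to at most one possible well. A sample can therefore be simulated by a few noisy looks at single wells, while estimating $\pi[g]$ amounts to counting the wells. The main theorems are assembled in Section~\ref{s:proofs}.

\section{Relative Error of Window Ratios}\label{s:ratio}

In this section and the next, samples from windows are exact. The \emph{relative second moment} of a random variable $W>0$ is $\E W^2/(\E W)^2$. It is multiplicative over independent factors.

\subsection{Main Result}

Given any base point $y$, a Gaussian window is a multiple of
\[
\psi_{y,v,b}(z)=\exp\big(\ip v{z-y}-\tfrac b2|z-y|^2\big)
\]
for a unique pair $(v,b)$.

\begin{definition}
Let $y\in\cA$ and $H\ge\sqrt d$. A multiple of $\psi_{y,v,b}$ is \emph{$H$-centered at $y$} if
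\[
|\ip{v-\nabla A(y)}{z-y}|\le H^2+H\sqrt b\,|z-y|\qquad\text{for all }z\in\cA .
\]
\end{definition}

This property is preserved when $H$ or $b$ is increased.

\begin{proposition}\label{p:ratio}
\begin{enumerate}
\item[(a)] \textup{(Centering.)} Let $y\in\cA$, $0<\alpha<1$, $n_1=\lfloor16d^2\log(1+GR)\rfloor+1$ and $\Theta=2d+2\log(n_1/\alpha)$. With at most $n_1$ samples one can find $v$ with $|v|\le G+1/R$ such that, with probability at least $1-\alpha$, the window $\psi_{y,v,\beta}$ is $12d\sqrt\Theta$-centered at $y$.
\item[(b)] \textup{(Transfer.)} Let $\psi,\psi'$ have stiffness $\beta$ and be $H$-centered at $y,y'$ respectively. A bridge with $O(H^2+\beta|y-y'|^2)$ steps has mean $I(\psi')/I(\psi)$ and relative second moment at most $2$.
\item[(c)] \textup{(Probe.)} Let $\log f$ be $L_*$-Lipschitz on $\cA$. There is a function $q_f>0$ on $\cA$ with
\begin{equation}\label{e:q}
\int_\cA fq_f\,dz=I(f),\qquad|\log q_f+A|\le\frac1{8d^2},
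\end{equation}
and with the following property. Let $\psi$ have stiffness $\beta$ and be $H$-centered at $y'$, and let $y\in\cA$. Then $O(\sL^2(H^2+\beta|y-y'|^2))$ samples yield a random variable $W>0$ with mean $q_f(y)/I(\psi)$ and relative second moment at most $C$.
\end{enumerate}
\end{proposition}

\subsection{Centered Windows}

\begin{lem}\label{l:moment}
If $\psi$ has stiffness $b\ge3\ell/2$ and is $H$-centered at $y$, then $b\,\E|Z-y|^2\le25H^2$ for $Z\sim\mu_\psi$.
\end{lem}

\begin{proof}
The potential $\Phi=A-\log\psi$ satisfies
\[
\ip{\nabla\Phi(z)}{z-y}\ge(b-\ell)|z-y|^2-H^2-H\sqrt b\,|z-y| .
\]
By Lemma~\ref{l:lc}(a), the number $x=(b\,\E|Z-y|^2)^{1/2}$ satisfies $x^2/3\le d+H^2+Hx\le2H^2+Hx$. Hence $x\le5H$.
\end{proof}

\begin{lem}\label{l:base}
A window of stiffness $\beta$ that is $H$-centered at $y'$ is $(2H+2\sqrt\beta\,|y-y'|)$-centered at every $y\in\cA$.
\end{lem}

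\begin{proof}
The window $\psi_{y',v',\beta}$ is a multiple of $\psi_{y,v,\beta}$ with $v=v'+\beta(y'-y)$. Put $s=|y-y'|$ and $u=v'-\nabla A(y')$. Then $|v-\nabla A(y)-u|\le(\beta+\ell)s\le2\beta s$. Writing $\ip u{z-y}=\ip u{z-y'}-\ip u{y-y'}$, we get
\[
|\ip{v-\nabla A(y)}{z-y}|\le2H^2+2H\sqrt\beta\,s+(H+2\sqrt\beta\,s)\sqrt\beta\,|z-y| .\qedhere
\]
\end{proof}

\begin{lem}\label{l:bridge}
Let $\psi,\psi'$ be $H$-centered at the same point $y$, with stiffnesses $b,b'\ge\beta$ and $1/2\le b'/b\le2$. For $m\ge4$, the bridge \eqref{e:bridge} has mean $I(\psi')/I(\psi)$ and relative second moment at most $\exp(C_0H^2/m)$, where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Constant factors do not matter, so take $\psi=\psi_{y,v,b}$ and $\psi'=\psi_{y,v',b'}$. The function $\phi(t)=\log I(\psi_t)$ is finite and convex on $\R$. The $k$th factor of $W$ has $p$th moment $\exp(\phi(\frac{k+p}m)-\phi(\frac km))$. Multiplying over $k$ gives the stated mean, and also
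\[
\log\frac{\E W^2}{(\E W)^2}=\phi\big(1+\tfrac1m\big)-\phi(1)-\phi\big(\tfrac1m\big)+\phi(0)\le\frac{\phi'(5/4)-\phi'(0)}m .
\]
Let $t\in\{0,5/4\}$. The stiffness $b_t=(1-t)b+tb'$ of $\psi_t$ satisfies $b_t\ge\frac34\beta\ge\frac32\ell$ and $b,b'\le3b_t$. Since $|1-t|+|t|\le3/2$, the window $\psi_t$ is $3H$-centered at $y$. Moreover,
\[
|\log(\psi'/\psi)(z)|\le2H^2+2H\sqrt{3b_t}\,|z-y|+\tfrac32b_t|z-y|^2 .
\]
As $\phi'(t)=\mu_{\psi_t}[\log(\psi'/\psi)]$, Lemma~\ref{l:moment} gives $|\phi'(t)|\le CH^2$.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:ratio}(a)]
Put $u_*=\nabla A(y)$ and $\mathcal B=\cA\cap\bar B(y,\sqrt{\Theta/\beta})$. We maintain an ellipsoid $\cE$ with center $v$, starting from $\bar B(0,G+1/R)$. Write $\|h\|_\cE=\max_{u\in\cE}\ip{u-v}h$. To \emph{cut along $h$} is to replace $\cE$ by the ellipsoid given by Lemma~\ref{l:cut}. One round is as follows.
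\begin{itemize}
\item If $|v|>G+1/R$, cut along $v$.
\item Otherwise, draw $Z\sim\mu_{\psi_{y,v,\beta}}$. If $\|Z-z\|_\cE\ge6d\Theta$ for some $z\in\mathcal B$, cut along $Z-z$. If there is no such $z$, stop and return $v$.
\end{itemize}
If there is no stop within $n_1$ rounds, return $0$.

The potential $\Phi=A-A(y)-\log\psi_{y,v,\beta}$ is convex, and
\[
0\le\Phi(z)-\ip{u_*-v}{z-y}\le\beta|z-y|^2 .
\]
By Lemma~\ref{l:lc}(b), each sample satisfies $\Phi(Z)\le\min\Phi+\Theta$ except with probability $2^de^{-\Theta/2}\le\alpha/n_1$. Suppose this holds in every round. Then $\ip{u_*-v}{Z-z}\le2\Theta$ for all $z\in\mathcal B$. Consequently $\ip{u-v}{Z-z}\le3\Theta$ for all $u\in\bar B(u_*,1/R)$.

It follows that every cut of either kind retains the ball $\bar B(u_*,1/R)$. Comparing volumes, there are at most $16d^2\log(1+GR)<n_1$ cuts, so the procedure stops. At that time $\|z-y\|_\cE\le12d\Theta$ for all $z\in\mathcal B$, because $y\in\mathcal B$. Since $u_*\in\cE$, this gives $|\ip{u_*-v}{z-y}|\le12d\Theta$ on $\mathcal B$. Contracting an arbitrary $z\in\cA$ toward $y$ until it lies in $\mathcal B$, we obtain
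\[
|\ip{u_*-v}{z-y}|\le12d\Theta+12d\sqrt\Theta\sqrt\beta\,|z-y| .\qedhere
\]
\end{proof}

Part (b) follows from Lemmas \ref{l:base} and \ref{l:bridge}.

\begin{proof}[Proof of Proposition~\ref{p:ratio}(c)]
Put $t=1/(64d^{5/2})$. Let $k_1\ge0$ be the least integer such that $b_*=2^{k_1}\beta$ satisfies $t\sqrt{b_*}\ge G+L_*$. Then $k_1\le C\sL$. For $\xi\sim N(0,I_d)$, define
\[
\chi=\psi_{y,\sqrt{b_*}\xi,b_*},\qquad
p(y,\xi)=\frac{\int_\cA f\chi e^{-A}}{\int_\cA f\chi},\qquad q_f(y)=\E_\xi\,p(y,\xi).
\]
If $Y$ has density proportional to $f$ on $\cA$, then $p(Y,\xi)$ is the conditional expectation of $e^{-A(Y)}$ given $Y+\xi/\sqrt{b_*}$. This is the Gaussian augmentation used in the proximal sampler \cite{LST21}. Taking expectations proves the identity in \eqref{e:q}.

Next fix $y$ and $\xi$. Let $\lambda\propto\chi1_\cA$, $x=\sqrt{b_*}(z-y)$ and $s_\xi=2\sqrt d+|\xi|$. Lemma~\ref{l:lc}(a) gives $\lambda[|x|^2]\le d+|\xi|\,\lambda[|x|]$, so $\lambda[|x|]\le\sqrt d+|\xi|$. By Lemma~\ref{l:lc}(c) for the upper bound and Jensen's inequality for the lower bound,
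\begin{equation}\label{e:local}
e^{-us_\xi}\le\frac{\lambda[h]}{h(y)}\le e^{us_\xi}\qquad\text{if $\log h$ is $u\sqrt{b_*}$-Lipschitz and $u\le2$.}
\end{equation}
Taking $h=fe^{-A}$ and $h=f$ gives $|\log p(y,\xi)+A(y)|\le2ts_\xi$. Gaussian concentration for $|\xi|$ and Jensen's inequality then give
\[
|\log q_f(y)+A(y)|\le6t\sqrt d+2t^2\le\frac1{8d^2}.
\]

We now construct $W$. By Lemma~\ref{l:base}, $\psi$ is a multiple of some $\psi_{y,v,\beta}$ that is $H'$-centered at $y$, where $H'=2H+2\sqrt\beta|y-y'|$. Given $\xi$, run independent bridges along
\[
\psi\to\psi_{y,v,2\beta}\to\dots\to\psi_{y,v,b_*}\to\chi,
\]
each with $m=4+\lceil8C_0(k_1+1)H'^2\rceil$ steps. Let $W$ be their product times $f(Z)/\int_\cA f\chi$, where $Z\sim\mu_\chi$ is one more sample. The number of samples is as claimed, and $\E[W\mid\xi]=p(y,\xi)/I(\psi)$.

Every window in the chain is $(H'+|\xi|)$-centered at $y$. For $\chi$ this uses $G\le\sqrt{b_*}$. By Lemma~\ref{l:bridge}, the product of the $k_1+1$ bridges has conditional relative second moment at most
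\[
\exp\Big(\frac{(H'+|\xi|)^2}{8H'^2}\Big)\le\exp\Big(\frac14+\frac{|\xi|^2}{4d}\Big).
\]
For the last factor, the relative second moment is $\lambda[f^2e^{-A}]\,\lambda[e^{-A}]/\lambda[fe^{-A}]^2\le e^{5ts_\xi}$, by \eqref{e:local}. Therefore
\[
I(\psi)^2\,\E[W^2\mid\xi]\le e^{-2A(y)}\exp\Big(9ts_\xi+\frac14+\frac{|\xi|^2}{4d}\Big)\le Ce^{-2A(y)}e^{|\xi|^2/(3d)} .
\]
Finally, $\E e^{|\xi|^2/(3d)}=(1-\frac2{3d})^{-d/2}\le\sqrt3$.
\end{proof}

\section{Analysis of a General Observable}\label{s:obs}

\subsection{Main Result}

\begin{proposition}\label{p:run}
Suppose Assumptions \ref{a:trunc} and \ref{a:free} hold, and let $\beta^{-1/2}\le r\le2R$. With exact samples, Algorithm~\ref{alg} returns $\pi[g]$ within a factor $e^\ep$ with probability at least $0.93$. The number of samples is at most
\[
Cd^9\sL^4\beta\big(r^2\cN(r)+R^2\big)+\frac{C\beta}{\ep^2}\big(d^3\sL^3r^2e^{2\omega(r)}+R^2\big).
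\]
\end{proposition}

\subsection{Smoothing and Packing}

\begin{lem}\label{l:smooth}
Let $\nu$ be a finite non-zero measure on $\cA$. There is a function $f>0$, with $\log f$ being $(8dG/\ep)$-Lipschitz, such that for every $G$-Lipschitz $A$,
\[
e^{-\ep/4}\le\frac{I(f)}{\int e^{-A}\,d\nu}\le e^{\ep/4}.
\]
\end{lem}

\begin{proof}
Put $L=8dG/\ep$. For $y\in\cA$, let $k_y(z)\propto e^{-L|z-y|}$ be a probability density on $\cA$, and set $f=\int k_y\,\nu(dy)$. Then $\log f$ is $L$-Lipschitz. With $u=1-G/L$ we have $y+u(\cA-y)\subset\cA$, so
\[
\int_\cA e^{-L|z-y|}\,dz\ge u^d\int_\cA e^{-(L-G)|z-y|}\,dz .
\]
Thus $\int k_y(z)e^{G|z-y|}dz\le u^{-d}\le e^{\ep/4}$, and by Jensen's inequality $\int k_y(z)e^{-G|z-y|}dz\ge e^{-\ep/4}$. Hence $I(k_y)$ is within a factor $e^{\ep/4}$ of $e^{-A(y)}$. Integrate against $\nu$.
\end{proof}

If $L_g\le8dG/\ep$, put $f_g=\tilde g$. Otherwise, let $f_g$ be the function that the lemma gives for $\nu=\tilde g\,dz$. In both cases $\log f_g$ is $L_*$-Lipschitz.

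The next lemma shows that the long edges of a multiscale tree cost no more than the short ones.

\begin{lem}\label{l:pack}
If $0<r\le s\le R$, then $s^2\cN(s)\le48^2r^2\cN(r)+5R^2$.
\end{lem}

\begin{proof}
This is clear if $s<2r$, so assume $s\ge2r$. Fix an $s$-separated subset of $\cA$ and a unit vector $e$ along a diameter of $\cA$. Call a point $y$ of the subset \emph{crowded} if $|\ip{y'-y}e|\le s/4$ for some other point $y'$ of the subset. At most $1+4R/s\le5R^2/s^2$ points are not crowded.

Let $y$ be crowded. The unit vector $e_1$ from $y$ toward $y'$ has $|\ip{e_1}e|\le1/4$. One endpoint $p$ of the diameter has $|\ip{p-y}e|\ge R/2$, so the unit vector $e_2$ from $y$ toward $p$ has $|\ip{e_2}e|\ge1/2$. Hence $|e_1\pm e_2|\ge1/4$, which implies $|a_1e_1+a_2e_2|^2\ge(a_1^2+a_2^2)/32$ for all real $a_1,a_2$.

By convexity, the points $y+a_1e_1+a_2e_2$ with $a_1,a_2\in[0,s/8]\cap6r\mathbb Z$ lie in $\cA\cap\bar B(y,s/4)$. They are $r$-separated, and there are at least $(s/48r)^2$ of them. Points arising from different $y$ are at least $s/2\ge r$ apart. So at most $(48r/s)^2\cN(r)$ points are crowded.
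\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:run}]
We use the median-of-means estimator in the following form. If $W>0$ has relative second moment $O(1)$ and $t\le1$, then $O(t^{-2}\log(2/\alpha))$ independent copies determine $\E W$ within a factor $e^t$, except with probability $\alpha$.

\emph{Step 1.} Let $k_0\ge0$ be the least integer with $2^{k_0}r>R$, so that $k_0\le C\sL$. Choose nested sets
\[
\{y_1\}=\cY_{k_0}\subset\dots\subset\cY_0=\{y_1,\dots,y_N\},
\]
where $\cY_k$ is a maximal $2^kr$-separated subset of $\cA$. Then $N\le\cN(r)$ and $\log N\le Cd\sL$. Apply Proposition~\ref{p:ratio}(a) at each $y_j$ with $\alpha=1/(100N)$. This uses $O(d^2\sL N)$ samples. With probability at least $0.99$, each $\psi_j$ is $H$-centered at $y_j$, for a known $H$ with $H^2\le Cd^3\sL$.

Condition on such windows, and add a constant to $A$ so that $I(\psi_1)=1$. Then $w_j=I(\psi_j)$. Since $\beta r^2\ge1$, a probe from $\psi_j$ at a point within distance $r$ of $y_j$ uses
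\begin{equation}\label{e:probecost}
O(d^3\sL^3\beta r^2)\quad\text{samples.}
\end{equation}

\emph{Step 2.} Join each point of $\cY_k\setminus\cY_{k+1}$ to a nearest point of $\cY_{k+1}$, which is within distance $2^{k+1}r$. This gives a tree of depth at most $k_0$ rooted at $y_1$. By Lemma~\ref{l:pack}, its squared edge lengths sum to at most $C\sL(r^2\cN(r)+R^2)$.

Using Proposition~\ref{p:ratio}(b), estimate the ratio of weights across each edge within a factor $e^{1/(k_0+1)}$, with failure probability $1/(100N)$. This takes $O(d\sL^3)$ bridges per edge, and $O(d^4\sL^4\beta(r^2\cN(r)+R^2))$ samples in all. Multiplying along paths from the root gives estimates $\hat w_j$. With probability at least $0.99$,
\begin{equation}\label{e:weights}
\kappa_j:=w_j/\hat w_j\in[e^{-1},e]\qquad\text{for all }j .
\end{equation}

\emph{Step 3.} Fix $j$ and let $\mathcal B_j=\cA\cap\bar B(y_j,r)$. This set contains every point of $\cA$ whose nearest anchor point is $y_j$. Choose $z_1,\dots,z_d\in\mathcal B_j$ to maximize $|\det(z_1-y_j,\dots,z_d-y_j)|$; this is a barycentric spanner \cite{AK08}. By Cramer's rule, each $z\in\mathcal B_j$ can be written as
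\[
z-y_j=\sum_{i=1}^d\alpha_i(z)(z_i-y_j),\qquad|\alpha_i(z)|\le1 .
\]
Put $x_0=y_j$ and $x_i=y_j+(z_i-y_j)/d$. Use probes for $f=1$ to estimate each $q_1(x_i)/w_j$ within a factor $e^{1/(8d^2)}$, with failure probability $1/(100(d+1)N)$. Let $a_i$ be minus the logarithm of the estimate. By \eqref{e:q},
\[
|a_i-A(x_i)-\log w_j|\le\frac1{4d^2}.
\]
Each value takes $O(d^5\sL)$ probes, so by \eqref{e:probecost} this step uses $O(d^9\sL^4\beta r^2N)$ samples.

For $z$ with nearest anchor point $y_j$, define
\begin{equation}\label{e:sur}
\hat A(z)=(a_0-\log\hat w_j)+d\sum_{i=1}^d\alpha_i(z)(a_i-a_0),
\end{equation}
where the second term is omitted if $Gr<\ell r^2$. The first term is within $5/4$ of $A(y_j)$. By Taylor's theorem, $d\,(A(x_i)-A(x_0))$ is within $\ell r^2/(2d)$ of $\ip{\nabla A(y_j)}{z_i-y_j}$. So the second term is within $\ell r^2/2+1/2$ of $\ip{\nabla A(y_j)}{z-y_j}$, and hence within $\ell r^2+1/2$ of $A(z)-A(y_j)$. If the term is omitted, we use $|A(z)-A(y_j)|\le Gr$ instead. Thus, outside a further event of probability $0.01$,
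\begin{equation}\label{e:surerr}
|\hat A-A|\le\omega(r)+2\qquad\text{on }\cA .
\end{equation}

\emph{Step 4.} Condition on outcomes of Steps 1--3 satisfying \eqref{e:weights} and \eqref{e:surerr}, and fix $f\in\{f_g,1\}$. The variables $\kappa_{j_i}U_i$ are independent and identically distributed, with
\[
\E[\kappa_{j_i}U_i\mid Y_i]=\hat Ie^{\hat A(Y_i)}q_f(Y_i)\le e^{2\omega(r)+5}I(f).
\]
By \eqref{e:q}, their mean is exactly $\int_\cA fq_f=I(f)$. Given $Y_i$, their relative second moment is $O(1)$. Their unconditional relative second moment is therefore $O(e^{2\omega(r)})$. Take $m_1=\lceil Ce^{2\omega(r)}/\ep^2\rceil$. By Chebyshev's inequality, $m_1^{-1}\sum_i\kappa_{j_i}U_i$ is within a factor $e^{\ep/8}$ of $I(f)$ with probability at least $0.99$.

Now condition also on all $Y_i$ and $U_i$. By Proposition~\ref{p:ratio}(b), the $m_2$ ratios in Step 4(b) are independent, with mean $\sum_i\kappa_{j_i}U_i/\sum_iU_i\ge e^{-1}$ and second moment at most $2e^2$. Take $m_2=\lceil C/\ep^2\rceil$. Then $\bar I(f)$ is within a factor $e^{\ep/8}$ of $m_1^{-1}\sum_i\kappa_{j_i}U_i$ with probability at least $0.99$. The step uses
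\[
O\big(m_1d^3\sL^3\beta r^2+m_2(H^2+\beta R^2)\big)
\]
samples, which is within the stated bound.

Altogether, with probability at least $0.93$, the output is within a factor $e^{\ep/2}$ of $I(f_g)/I(1)$. By Lemma~\ref{l:smooth}, this ratio is within a factor $e^{\ep/4}$ of $\pi[g1_{K_U}]/\pi(K_U)$. By Assumption~\ref{a:trunc}, the latter is within a factor $e^{\ep/4}$ of $\pi[g]$.
\end{proof}

\section{Efficient Sampling}\label{s:sampling}

The following is the two-scale criterion of Leli\`evre \cite{Lel09}, which is also used in \cite{LSW26}. We recall the argument because our measures are truncated.

\begin{lem}\label{l:lsi}
If $\psi$ is a Gaussian window of stiffness at least $\beta$, then $\pi_\psi$ satisfies a log-Sobolev inequality with constant $C_\beta=\Ct(1+2H_\theta/\beta)$.
\end{lem}

\begin{proof}
The conditional measures of $\pi_\psi$ are the $\pi_z$ with $z\in\cA$. Let $u>0$ be a smooth test function and put $\bar u(z)=\pi_z[u]$. We use the differentiation formula of \cite{Lel09},
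\[
\nabla\bar u(z)=\pi_z[J^+\nabla u]-\Cov_{\pi_z}(u,F).
\]
The squared norm of the first term is at most $m_\theta^{-1}\bar u\,\pi_z[|(I_D-P)\nabla u|^2/u]$. By Herbst's argument, $\ip eF$ is sub-Gaussian under $\pi_z$ with variance proxy $\Ct\Lambda^2$, for every unit vector $e$. The entropy inequality and Assumption~\ref{a:fiber} then give
\[
|\Cov_{\pi_z}(u,F)|^2\le2\Ct\Lambda^2\,\bar u\Ent_{\pi_z}(u)\le(\Ct\Lambda)^2\,\bar u\,\pi_z[|P\nabla u|^2/u].
\]
By Cauchy--Schwarz, $|\nabla\bar u|^2/\bar u\le\Ct H_\theta\,\pi_z[|\nabla u|^2/u]$. By Lemma~\ref{l:lc}(c), $\mu_\psi$ has log-Sobolev constant at most $2/\beta$. Hence
\[
\Ent_{\pi_\psi}(u)=\mu_\psi[\Ent_{\pi_z}(u)]+\Ent_{\mu_\psi}(\bar u)\le\frac{C_\beta}2\,\pi_\psi[|\nabla u|^2/u].\qedhere
\]
\end{proof}

\begin{lem}\label{l:couple}
Suppose a run of Algorithm~\ref{alg} uses at most $n$ samples, and let $T$ be as in Theorem~\ref{t:upper}. Replacing the exact samples by Langevin runs from $\mu_0$ of duration $T$ changes the law of the output by at most $0.01$ in total variation.
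\end{lem}

\begin{proof}
We have $\KL(\mu_0\|\pi_\psi)\le\mathsf B+\osc_\cA\log\psi$. By Lemma~\ref{l:lsi}, relative entropy decays by a factor $e^{-2T/C_\beta}$ during a run. By Pinsker's inequality, the sample is then within
\[
e^{-T/C_\beta}(\mathsf B+\osc_\cA\log\psi)^{1/2}
\]
of $\pi_\psi$ in total variation. Every window sampled by the algorithm is a multiple of some $\psi_{y,v,b}$ with $y\in\cA$, $\beta\le b\le b_*$ and $|v|\le G+1/R+\beta R+\sqrt{b_*}|\xi|$. Here $\xi$ is the Gaussian vector of the current probe, or $0$ outside probes. So $\osc_\cA\log\psi\le e^{C\sL}(1+|\xi|)$.

Couple the two executions maximally, one sample at a time. The probability that they ever differ is at most the expected sum of the above distances along the exact execution. This is at most $ne^{-T/C_\beta}(\mathsf B+e^{C\sL})^{1/2}\le0.01$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

\subsection{Main Result}

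The function $\varphi(x)=(1-|x|^2)_+^3$ is $C^2$, with $|\nabla\varphi|\le2$ and $\|\nabla^2\varphi\|_{\rm op}\le6$. Let $y_1,\dots,y_M\in\cA$ be $r$-separated, let $1\le\eta\le\ell r^2/100$, and put
\[
h_i(z)=\eta\,\varphi\big(4(z-y_i)/r\big),\qquad B_i=\bar B(y_i,r/4).
\]
Then $|\nabla h_i|\le8\eta/r$ and $\|\nabla^2h_i\|_{\rm op}\le\ell$, and the supports $B_i$ are at least $r/2$ apart. Given a convex function $A_0$, consider the model targets with free energies
\[
A_\sigma=A_0-\sum_{i=1}^M\sigma_ih_i,\qquad\sigma\in\{0,1\}^M .
\]

\begin{proposition}\label{p:count}
There is an absolute constant $C_1\ge3$ with the following property. Let $t_1,\dots,t_M\in[0,1/2]$, let $C_1\ep^2\le\gamma\le1/C_1$, and suppose $\gamma M\ge25$. Suppose that for every $\sigma$ a scheme estimates
\[
\rho(\sigma)=\frac{1+\gamma\sum_i\sigma_i}{1+\gamma\sum_it_i\sigma_i}
\]
within a factor $e^{2\ep}$ with probability at least $7/8$. Then $\tau\ge cr^2M/\eta^2$. This holds even if the scheme may also evaluate $V$ and its derivatives at $M/100$ points.
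\end{proposition}

\subsection{Information in One Sample}

\begin{lem}\label{l:one}
Let $\lambda$ be a $\beta$-strongly log-concave probability measure on $\cA$, and let $i$ maximize $\lambda(B_i)$. Then
\[
e^\eta\sum_{j\ne i}\lambda(B_j)\le2e^{-\beta r^2/40}\le\min\Big\{\frac12,\ \frac{64}{\beta r^2}\Big\}.
\]
\end{lem}

\begin{proof}
Order the balls by decreasing mass. Let $S$ and $S'$ be the unions of those in odd and even positions. Then $\lambda(S)\ge\lambda(S')\ge\frac12\sum_{j\ne i}\lambda(B_j)$. By Lemma~\ref{l:lc}(c), $\lambda(S)\lambda(S')\le e^{-\beta r^2/16}$. So the sum is at most $2e^{-\beta r^2/32}$. Now use $\beta r^2\ge200\eta\ge200$.
\end{proof}

We also need the two-point method. Let $A$ and $A'$ satisfy Assumption~\ref{a:free}, and let $\psi$ be a window of a $\beta$-scheme. The two window marginals are $\beta/2$-strongly log-concave, so Lemma~\ref{l:lc}(c) gives
\begin{equation}\label{e:kl}
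\KL(\mu_\psi\|\mu'_\psi)\le\beta^{-1}\mu_\psi\big[|\nabla(A-A')|^2\big].
\end{equation}
The coordinate $x'$ of a model target carries no information about $A$.

\begin{lem}\label{l:two}
Suppose that $\log\pi[g]$ differs by more than $2\ep$ between two model targets satisfying Assumptions \ref{a:trunc} and \ref{a:free}, with free energies $A$ and $A'$. For an accurate scheme, the relative entropy between the two laws of its observations is at least $\log(1/4\delta)$. If $|\nabla(A-A')|\le t$ on $\cA$, then $\tau\ge t^{-2}\log(1/4\delta)$.
\end{lem}

\begin{proof}
An accurate scheme gives a test whose two error probabilities sum to at most $2\delta$. By the Bretagnolle--Huber inequality \cite{Tsy09}, this sum is at least $\frac12e^{-\KL}$. For a $\beta$-scheme, the chain rule and \eqref{e:kl} give $\KL\le t^2\tau$. For a steered scheme, Girsanov's theorem gives $\KL\le t^2\tau/4$.
\end{proof}

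\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Put $k=1/(4\gamma)$ and $p=k/M\le1/100$. Let the $\sigma_i$ be independent Bernoulli$(p)$ variables, and suppose $384\eta^2\tau/r^2\le M/100$. We show that the scheme succeeds with probability less than $7/8$ under this prior.

We first construct a record $\mathcal T$ that contains the scheme's observations and internal randomness, and whose likelihood is a product over the bits $\sigma_i$. An evaluation of $V$ at a point above $B_i$ is simulated by \emph{revealing} $\sigma_i$. Evaluations elsewhere carry no information.

\emph{Window samples.} Given a window $\psi$, let $\lambda\propto\psi e^{-A_0}1_\cA$, and let $i$ maximize $\lambda(B_i)$. Define probability measures
\[
Q_s\propto\exp\Big(sh_i+\sum_{j\ne i}h_j\Big)\lambda,\qquad s\in\{0,1\}.
\]
Draw $Z\sim Q_{\sigma_i}$, and call this a \emph{look} at $i$. If $Z\in B_j$ for some $j\ne i$, reveal $\sigma_j$ and accept $Z$ with probability $e^{(\sigma_j-1)h_j(Z)}$. Otherwise accept $Z$. Repeat until a point is accepted. This is rejection sampling, and the accepted point has exactly the window marginal for $A_\sigma$. Put all these draws in the record.

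Let $\kappa=64\eta^2/(\beta r^2)$. By Lemma~\ref{l:one}, a look leads to a reveal with probability at most $\min\{1/2,\kappa\}$. So $n$ samples take at most $2n$ looks and $2\kappa n$ reveals in expectation. As in \eqref{e:kl}, $\KL(Q_0\|Q_1)\le\kappa$.

Let $\cL_i$ be the product of $(dQ_1/dQ_0)(Z)$ over all looks at $i$. As a function of $\sigma$, the likelihood of $\mathcal T$ is proportional to $\prod_i\cL_i^{\sigma_i}$ times the indicator that $\sigma$ agrees with the revealed bits. Under any $\sigma$ with $\sigma_i=0$, the variable $\cL_i$ is the final value of a non-negative martingale started at $1$. Each look at $i$ adds at most $\kappa$ to the expectation of $-\log\cL_i$. Hence
\begin{equation}\label{e:info}
\E[\cL_i\mid\sigma_i=0]\le1,\qquad\sum_i\E\big[-1_{\{\sigma_i=0\}}\log\cL_i\big]\le\frac{128\eta^2\tau}{r^2}.
\end{equation}

\emph{Steered dynamics.} Here the record is the trajectory, together with the internal randomness and the revealed bits. The gradients $\nabla h_i$ have disjoint supports. So the Girsanov density with respect to $\sigma=0$ again has the form $\prod_i\cL_i^{\sigma_i}$. Under any $\sigma$ with $\sigma_i=0$, the factor $\cL_i$ is an exponential martingale, and $\E[-\log\cL_i]=\frac14\E\int|\nabla h_i(Z_t)|^2dt$. Thus \eqref{e:info} holds in this case too.

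\emph{The posterior.} Given $\mathcal T$, the bits are independent, and an unrevealed bit has odds $\cL_i\,p/(1-p)$. Call $i$ \emph{bad} if $\sigma_i=1$, or $\sigma_i$ is revealed, or $\cL_i\notin[1/4,4]$. The function $x-1-\log x$ is non-negative, and it exceeds $1/2$ outside $[1/4,4]$. By \eqref{e:info}, the expected number of bad indices is therefore at most
\[
pM+\frac M{100}+(128+256)\frac{\eta^2\tau}{r^2}\le0.03M .
\]
An index that is not bad has $\Var(\sigma_i\mid\mathcal T)\ge p/5$. By Markov's inequality, with probability at least $0.94$,
\begin{equation}\label{e:var}
\sum_i\Var(\sigma_i\mid\mathcal T)\ge k/10 .
\end{equation}

\emph{Anti-concentration.} Except with probability $1/k$, we have $\sum_i\sigma_i\le2k$. Then both $\rho(\sigma)$ and its numerator lie in $[1,3/2]$. Project the estimate onto this interval and call the result $\hat\rho$. If the scheme succeeds and $\sum_i\sigma_i\le2k$, then
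\[
\Big|1-\hat\rho+\gamma\sum_i(1-\hat\rho\,t_i)\sigma_i\Big|\le\tfrac32(e^{2\ep}-1)\le6\ep .
\]
So $\sum_i(1-\hat\rho\,t_i)\sigma_i$ lies in an interval of length $48\ep k$ that is determined by $\mathcal T$. The coefficients are determined by $\mathcal T$ and lie in $[1/4,1]$. On the event \eqref{e:var}, the conditional variance of the sum is at least $k/160$. By the Berry--Esseen theorem, the conditional probability of the interval is then at most $C(\ep k+1)/\sqrt k$.

The success probability is thus at most
\[
0.06+\frac1k+\frac{C(\ep k+1)}{\sqrt k}\le0.06+\frac C{\sqrt{C_1}},
\]
which is less than $7/8$ for large $C_1$.
\end{proof}

\section{Proof of Main Theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Choose $r$ with $r^2(\cN(r)+e^{2\omega(r)}/\ep^2)\le\cC_2$. This expression increases for $r>R$, so we may assume $r\le2R$. If $r<\beta^{-1/2}$, replace $r$ by $\beta^{-1/2}\le R$. By Lemma~\ref{l:pack} and the bound $2\omega(\beta^{-1/2})\le1$, the expression is then at most $C\cC_2$.

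By Proposition~\ref{p:run}, one run uses $O(d^9\sL^4\beta\cC_2)$ samples, from windows with stiffness in $[\beta,b_*]$. By Lemma~\ref{l:couple}, it succeeds with probability at least $0.92$ when the samples come from Langevin runs. By Hoeffding's inequality, the median of $O(\log(2/\delta))$ independent runs satisfies \eqref{e:goal}.
\end{proof}

From now on, $\ep_0\le1/(2C_1)$ is a sufficiently small absolute constant.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We give two constructions and use whichever yields the larger bound.

Let $\bar z$ be the centroid of $\cA$. One endpoint $y$ of a diameter satisfies $\ip e{\bar z-y}\ge R/2$, where $e$ is the unit vector from $y$ toward the other endpoint. Take $\tilde g$ from Lemma~\ref{l:smooth} with $\nu$ the point mass at $y$. Compare $A=0$ with $A'(z)=-8\ep\ip e{z-y}/R$ on $\cA$. Both vanish at $y$, and Jensen's inequality gives $\int_\cA e^{-A'}\ge e^{4\ep}\vol\cA$. So the two values of $\log\pi[g]$ differ by at least $4\ep-\ep/2$. Lemma~\ref{l:two} gives
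\begin{equation}\label{e:twopoint}
\tau\ge\frac{R^2}{64\ep^2}\log\frac1{4\delta}.
\end{equation}

Next let $r=\sup\{s:\cN(s)\ge e^{\omega(s)/100}/\ep^2\}\in(0,R]$, and put $\eta=\omega(r)/100$. Since $\cA$ is compact, $\cN$ is left-continuous, and so $\cN(r)\ge e^\eta/\ep^2$. Letting the radius in \eqref{e:C} decrease to $r$ gives
\[
\cC_{1/100}\le(R^2+2r^2e^\eta)/\ep^2 .
\]
If $\eta\le4$, the theorem follows from \eqref{e:twopoint}. Suppose $\eta>4$. Then $\ell r^2\ge400$, so $\eta\le\log\cN(r)\le d\log(2+\ell R^2)$.

Put $M=\lfloor(e^\eta-1)/(C_1\ep^2)\rfloor$ and $\gamma=(e^\eta-1)/M$. These satisfy the conditions of Proposition~\ref{p:count}, and $3M\le\cN(r)$. From an $r$-separated set of $3M$ points, keep the $M$ points with the smallest values of $\vol(B_i\cap\cA)$. Each of these volumes is at most $\vol(\cA)/(2M)$. Take $A_0=0$ on $\cA$. Every $A_\sigma$ satisfies Assumption~\ref{a:free}, since $8\eta/r\le G$. Let $\nu$ give mass $\vol(\cA)/M$ to each $y_i$. Then
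\[
\frac{\int e^{-A_\sigma}d\nu}{\int_\cA e^{-A_\sigma}dz}=\rho(\sigma),\qquad
t_i=\frac M{\vol\cA}\int_\cA\frac{e^{h_i}-1}{e^\eta-1}\,dz\le\frac12 .
\]
Take $\tilde g$ from Lemma~\ref{l:smooth} for this $\nu$. An accurate scheme estimates $\rho(\sigma)$ within a factor $e^{2\ep}$. Proposition~\ref{p:count} gives $\tau\ge cr^2e^\eta/(\ep^2\eta^2)$. Together with \eqref{e:twopoint}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
Let $\cA=\bar B(0,R/2)$ and $\tilde g=1_E$, where $E=\cA\cap\{z_1\ge0\}$. Let $A_0(z)=a(|z|)$, where $a$ is $C^2$ with $a=0$ on $[0,R/4]$, $0\le a''\le\ell$ everywhere, and $a''=\ell$ on $[R/3,\infty)$.

Define $r$ by $\ell r^2=800\,d\log(K/d)$. Since $K/d$ is large, $r\le R/32$. Choose a maximal $r$-separated set $y_1,\dots,y_M$ in the ball of radius $R/16$ about $(R/8,0,\dots,0)$. Then $M\ge(R/16r)^d\ge M_0$, and each $B_i$ lies in $B(0,R/4)\cap\{z_1\ge R/32\}$.

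Each potential used below is $A_0$, minus disjoint bumps of height at most $\ell r^2/100$ inside $B(0,R/4)$, minus a linear function of slope at most $1/R$. Such a potential satisfies Assumption~\ref{a:free}, with the Hessian bound holding on all of $\R^d$. It is at most $1$ on $B(0,R/4)$ and at least $\ell|z|^2/20$ outside $\cA$. Hence $\pi(K_U^c)\le C2^de^{-cK}\le\ep/8$, and Assumption~\ref{a:trunc} holds. In particular, $\pi[g]$ is within a factor $e^{\ep/4}$ of $\mu(E)$, where $\mu\propto e^{-A}1_\cA$.

For bumps of height $\eta$, put $\alpha(\eta)=\int(e^{h_i}-1)\big/\int_\cA e^{-A_0}$. This is continuous in $\eta$ and vanishes at $0$. Since $\varphi\ge1/4$ on $B(0,1/2)$,
\[
\alpha(\eta)\ge(e^{\eta/4}-1)(r/4R)^d,
\]
which is at least $1$ when $\eta=\ell r^2/200$. So every value $\alpha\in(0,1]$ is attained at some height $\eta\le\ell r^2/200$. For $A_\sigma$ we have
\begin{equation}\label{e:half}
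\mu(E)=\frac{\frac12+\alpha\sum_i\sigma_i}{1+\alpha\sum_i\sigma_i}.
\end{equation}

(a) Choose $\eta$ with $2\alpha=1/C_1$. Then \eqref{e:half} equals $\rho(\sigma)/2$, with $\gamma=2\alpha$ and $t_i=1/2$. We have $\gamma M\ge25$ because $K/d$ is large. This forces $\eta\ge1$, since $M\alpha\le e^\eta-1$. Proposition~\ref{p:count} gives $n\ge c\beta M/(\ell^2r^2)$, which is the first term.

For the second term, choose $\eta$ with $\alpha=1$ and let $A(z)=A_0(z)-h_1(z)-h_1(-z)$. Then $\mu$ is symmetric and the two wells carry mass at least $2/3$. So $\mu(E)=1/2$ and $\mu[|z_1|]\ge R/48$. Let $A'=A-tz_1$ with $t=500\ep/R$. Under $A'$, the odds of $E$ are
\[
\frac{\mu[e^{t|z_1|}]}{\mu[e^{-t|z_1|}]}\ge e^{t\mu[|z_1|]}\ge e^{10\ep}.
\]
Thus $\log\mu(E)$ increases by at least $4\ep$, and Lemma~\ref{l:two} gives $n\ge c\beta R^2/\ep^2$.

(b) Again choose $\eta$ with $\alpha=1$, and put $t=30\ep$. For each $i$, compare $A_0-h_i$ with $A_0-(1+t)h_i$. Since $e^{(1+t)h}-1\ge(1+t)(e^h-1)$, formula \eqref{e:half} shows that $\log\mu(E)$ increases by at least $4\ep$. By Lemma~\ref{l:two}, the relative entropy between the two laws of the observations is at least $\log2$, for each $i$.

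Fix a window $\psi$ and let $\lambda\propto\psi e^{-A_0}1_\cA$. By \eqref{e:kl}, a sample from it contributes at most
\[
\frac{64t^2\eta^2}{\beta r^2}\min\{1,e^\eta\lambda(B_i)\}
\]
to the $i$th relative entropy. By Lemma~\ref{l:one}, these minima sum over $i$ to at most $2$. For a non-adaptive scheme, the law of the windows does not depend on $i$. Summing over $i$ therefore gives $M\log2\le128\,n\,t^2\eta^2/(\beta r^2)$, which is the claim.
\end{proof}

\begin{rem}[Logarithms are necessary]\label{r:log}
Take $\cA=[0,1]$, $\ell=G=1$, $\beta=2$ and $\ep$ small, so that $\beta\cC_2=O(\ep^{-2})$. Let $\tilde g$ be given by Lemma~\ref{l:smooth} for the point mass at $0$. Compare the free energies $0$ and $-s\log(z+\sqrt\ep)$, where $s=10\ep/\log(1/\ep)$. Both satisfy Assumption~\ref{a:free}. The ratio $e^{-A(0)}/I(1)$ equals $1$ for the first and is at most $(1+s)e^{-5\ep}\le e^{-4\ep}$ for the second.

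For any window of a $\beta$-scheme, the variable $\zeta=Z+\sqrt\ep$ is positive and has a log-concave density under the first free energy. By the reverse Lyapunov inequality (see \cite{BM11}), $u\mapsto\log(\E\zeta^u/\Gamma(1+u))$ is concave for $u\ge0$. So one sample contributes relative entropy
\[
\log\E\zeta^s-s\,\E\log\zeta\le\log\Gamma(1+s)-s\,\Gamma'(1)\le s^2 .
\]
By Lemma~\ref{l:two}, $n\ge c\,\ep^{-2}\log^2(1/\ep)$ for $\delta\le1/8$. Thus Theorem~\ref{t:upper} would be false with $\sL^4$ replaced by $o(\sL^2)$.
\end{rem}

\appendix
\section{Appendix}

We collect the standard facts used above.

\begin{lem}\label{l:lc}
Let $\lambda\propto e^{-\Phi}1_\cA$ be a probability measure, and let $Z\sim\lambda$.
\begin{enumerate}
\item[(a)] If $\Phi$ is $C^1$ and $y\in\cA$, then $\E\ip{\nabla\Phi(Z)}{Z-y}\le d$.
\item[(b)] If $\Phi$ is convex and continuous, then $\E e^{(\Phi(Z)-\min\Phi)/2}\le2^d$.
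\item[(c)] Suppose $\Phi$ is $b$-strongly convex. Then $\lambda$ satisfies the log-Sobolev inequality
\[
\KL(\lambda'\|\lambda)\le\frac1{2b}\,\lambda'\Big[\Big|\nabla\log\frac{d\lambda'}{d\lambda}\Big|^2\Big].
\]
Moreover, $\lambda[e^h]\le e^{\lambda[h]+u^2/(2b)}$ for every $u$-Lipschitz $h$, and $\lambda(S)\lambda(S')\le e^{-bs^2/4}$ for any sets $S,S'$ at distance at least $s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the divergence theorem to $(z-y)e^{-\Phi(z)}$. The boundary term is non-negative because $\cA$ is convex and contains $y$.

For (b), normalize so that $\min\Phi=\Phi(z_0)=0$. By convexity of $\cA$ and $\Phi$,
\[
\int_\cA e^{-\Phi}\ge2^{-d}\int_\cA e^{-\Phi((z+z_0)/2)}\,dz\ge2^{-d}\int_\cA e^{-\Phi/2}.
\]

In (c), the first inequality is \cite[Proposition 3.1]{BL00}, and the second follows from it by Herbst's argument. The third follows from Maurey's inequality $\lambda[e^{b\operatorname{dist}(\cdot,S)^2/4}]\le1/\lambda(S)$; see \cite{Mau91,BL00}.
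\end{proof}

\begin{lem}[Shallow cut]\label{l:cut}
Let $\cE\subset\R^d$ be an ellipsoid with center $v$, let $h\ne0$, and write $\|h\|_\cE=\max_{u\in\cE}\ip{u-v}h$. The set
\[
\{u\in\cE:\ip{u-v}h\le\|h\|_\cE/(2d)\}
\]
is contained in an explicit ellipsoid of volume at most $e^{-1/(16d)}\vol\cE$.
\end{lem}

\begin{proof}
For $d=1$ the volume ratio is $3/4$. For $d\ge2$, the shallow-cut ellipsoid of \cite[Chapter 3]{GLS88} has volume ratio
\[
\Big(1-\frac1{2(d+1)}\Big)\Big(1+\frac3{4(d^2-1)}\Big)^{(d-1)/2}\le e^{-1/(8(d+1))}\le e^{-1/(16d)} .\qedhere
\]
\end{proof}

\end{document}
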